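\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\g}{g^o}
\newcommand{\cK}{\mathcal{K}_c}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\grad}{\operatorname{grad}}

\begin{document}

\title[Multiple almost Einstein structures]{Closed manifolds with multiple
almost Einstein structures: an elementary proof of rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gover and Leitner proved that if a closed Riemannian conformal manifold has
two linearly independent almost Einstein structures, then either it is the
standard sphere, or all its directed almost Einstein structures are scalar
negative and have a non-empty scale singularity set. They deduced this from
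the classification of essential conformal vector fields. We give a short
direct proof. It needs neither that classification, nor the theorems of Obata
and Tashiro on Hessian equations, nor volume comparison. One inequality along
a gradient flow yields both conformal flatness and simple connectivity.
\end{abstract}

\maketitle

\section{Introduction}

A Poincar\'e-Einstein metric has the form $\g=s^{-2}g$, where $g$ is a metric
on a compact manifold with boundary and $s$ vanishes simply along the
boundary. The Einstein condition on $\g$ is a linear equation for $s$, and
this equation still makes sense where $s=0$. In dimension $d\geq3$ it reads
\begin{equation}\label{prim}
\nabla^2s+sP+\rho g=0\qquad\text{for some function }\rho .
\end{equation}
Here $P$ is the Schouten tensor of $g$, defined by
$\Ric=(d-2)P+(\operatorname{tr}P)g$. A non-trivial solution is called a
\emph{directed almost Einstein structure} \cite{Go}. Such structures include
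Einstein metrics, Poincar\'e-Einstein metrics, and certain conformal
compactifications of Ricci-flat metrics.

Equation \eqref{prim} depends only on the conformal class $c=[g]$. Its
solutions correspond to the parallel sections of the standard tractor bundle
\cite{BEG}, which form a vector space $\cK$. For $K\in\cK$ let $s_K$ be the
corresponding solution. Its zero set $\Sigma_K$ is the \emph{scale singularity
set}. Off this set $s_K^{-2}g$ is Einstein, with scalar curvature $d(d-1)S_K$
for a constant $S_K$. Throughout, manifolds are smooth and connected, and
closed means compact without boundary. Our purpose is to give a simple proof
of the following result.

\begin{theorem}[Gover and Leitner {\cite[Theorem 1.2]{GL}}]\label{main}
Suppose that $(M^d,c)$, $d\geq3$, is a closed conformal manifold of Riemannian
signature and that $\dim\cK\geq2$. Then one of the following holds:
\begin{enumerate}
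\item $(M,c)$ is conformally diffeomorphic to the round sphere
$(S^d,g_{\rm rd})$;
\item every non-zero $K\in\cK$ has $S_K<0$, and $\Sigma_K$ is a non-empty
totally umbilic hypersurface.
\end{enumerate}
\end{theorem}

The proof in \cite{GL} associates to two solutions $s,t$ the conformal vector
field $k=s\grad t-t\grad s$, which in the Einstein case goes back to Brinkmann
\cite{Br}. If (2) fails, $k$ is shown to be essential, with separate arguments
for an Einstein metric and for an isolated scale singularity. The sphere then
comes from the theorem that no other closed Riemannian manifold has an
essential conformal vector field \cite{Ob71,Al,Yo,Fe}. Most of the difficulty
lies in that theorem. One can also approach the two cases through other
rigidity results. The Einstein case belongs to the classical theory of
conformal gradient fields \cite{Ob62,Ta,KR09}. An isolated singularity gives
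an asymptotically Euclidean Ricci-flat end, to which the equality case of
Bishop's volume comparison applies; see \cite{KR98,GV} for arguments of that
kind.

We use none of these results. We first observe that whenever (2) fails, some
solution $s$ has a double zero, so there is only one case to treat. The metric
$s^{-2}g$ is then Ricci-flat, and $k$ is a homothetic gradient field for it.
The potential $t/s$ therefore grows at least linearly along the flow, and this
forces compact sets free of zeros of $k$ towards the finitely many zeros of
$s$. Applied to a point, this shows that the Weyl tensor vanishes. Applied to
a loop, it shows that $M$ is simply connected.

Several ingredients are old. The field $k$ is the one used in \cite{GL}, and
the description of the zeros of $s$ is due to Gover \cite{Go}. Making the Weyl
tensor vanish by following a conformal flow towards a fixed point is a
standard device in the study of essential fields \cite{Ob71,La,Fr}. The final
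identification with the sphere is Kuiper's \cite{Ku}. What we add is the
reduction to a double zero, together with its use to replace the general
dynamics of essential fields by the explicit inequality \eqref{growth}.

Section \ref{back} recalls the tractor connection and, to keep the argument
self-contained, proves the two known lemmas that we need. Theorem \ref{main}
is proved in Section \ref{mult}.

\section{Tractors and almost Einstein structures}\label{back}

\subsection{The standard tractor bundle}

A metric $g\in c$ identifies the tractor bundle $\cT$ with
$\RR\oplus T^*M\oplus\RR$. In these terms the tractor connection and the
tractor metric are
\begin{equation}\label{conn}
\nabla_a\begin{pmatrix}s\\ \mu_b\\ \rho\end{pmatrix}
=\begin{pmatrix}\nabla_as-\mu_a\\ \nabla_a\mu_b+sP_{ab}+\rho g_{ab}\\
\nabla_a\rho-P_a{}^b\mu_b\end{pmatrix},
\qquad
h\big((s,\mu,\rho),(s,\mu,\rho)\big)=2s\rho+|\mu|^2 .
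\end{equation}
The metric $h$ is parallel and has signature $(d+1,1)$. The one fact we take
from tractor theory is that these definitions are conformally invariant
\cite{BEG}. That is, if on an open set $g$ is replaced by $\Omega^2g$ with
$\Omega>0$, then $\nabla$ and $h$ are given by the same formulae in the new
splitting, and the first component $s$ becomes $\Omega s$.

\subsection{Scale singularities}

By \eqref{conn} a parallel tractor has the form $K=(s,ds,\rho)$, where $s=s_K$
and $\rho$ satisfy \eqref{prim}. In particular $K$ is determined by $s$. The
constant $S_K$ is $-h(K,K)$. Since $M$ is connected, a non-zero parallel
tractor vanishes nowhere.

\begin{lemma}[\cite{Go}]\label{zeros}
Let $K\in\cK$ be non-zero with $\Sigma_K\neq\emptyset$. Then either $S_K<0$
and $\Sigma_K$ is a totally umbilic hypersurface, or $S_K=0$ and $\Sigma_K$
consists of isolated points, at each of which $ds_K=0$.
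\end{lemma}

\begin{proof}
At each zero of $s=s_K$, equations \eqref{conn} and \eqref{prim} give
\[
|ds|^2=-S_K,\qquad \nabla^2s=-\rho g .
\]
Hence $S_K\leq0$. If $S_K<0$ then $\Sigma_K$ is a regular level set, and its
second fundamental form $\pm|ds|^{-1}\nabla^2s|_{T\Sigma_K}$ is a multiple of
the induced metric. If $S_K=0$ then at each zero $K=(0,0,\rho)$, so
$\rho\neq0$. Each zero is then a strict local extremum of $s$, and so is
isolated.
\end{proof}

\subsection{The model}

We need the following form of Kuiper's theorem \cite{Ku}. The proof is the
usual map into the null cone.

\begin{lemma}\label{model}
Let $(M^d,c)$ be closed and simply connected, and suppose that over a dense
open set $c$ contains a flat metric. Then $(M,c)$ is conformally diffeomorphic
to $(S^d,g_{\rm rd})$.
\end{lemma}

\begin{proof}
In Euclidean coordinates for the flat metric, the polynomials
$q=a+b\cdot x+\frac{\alpha}{2}|x|^2$ give a $(d+2)$-dimensional space of local
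parallel tractors $(q,dq,-\alpha)$. So the curvature of $\cT$ vanishes on a
dense set, and hence everywhere. As $M$ is simply connected, $\cT$ has a
parallel orthonormal frame $K_0,\dots,K_{d+1}$ with $h(K_0,K_0)=-1$. Write
$s_i=s_{K_i}$. By Lemma \ref{zeros}, $s_0$ has no zeros, so we may choose
$g\in c$ for which $s_0$ is the constant $\pm1$.

The section $X=(0,0,1)$ satisfies $h(K_i,X)=s_i$ and
$\nabla_vX=(0,g(v,\cdot),0)$. Expanding the identities $h(X,X)=0$ and
$h(\nabla_vX,\nabla_vX)=g(v,v)$ in the frame gives
\[
\sum_{i=1}^{d+1}s_i^2=1,\qquad \sum_{i=1}^{d+1}ds_i^2=g .
\]
Thus $(s_1,\dots,s_{d+1})\colon M\to S^d$ is a local isometry. It is a
covering because $M$ is closed, and so it is a diffeomorphism.
\end{proof}

\section{Multiple almost Einstein structures}\label{mult}

\subsection{Reduction to a double zero}

\begin{lemma}\label{double}
Under the hypotheses of Theorem \ref{main}, if (2) fails then there is a
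non-zero $I\in\cK$ with $S_I=0$ and $\Sigma_I\neq\emptyset$.
\end{lemma}

\begin{proof}
Let $K\neq0$ violate (2). If $\Sigma_K\neq\emptyset$ then, by Lemma
\ref{zeros}, we may take $I=K$. Otherwise choose $L\in\cK$ independent of $K$,
and let $s_L/s_K$ attain its minimum $m$ at $p$. Put $I=L-mK\neq0$. Then
$s_I=s_K\,(s_L/s_K-m)$ and $ds_I$ both vanish at $p$. Evaluating $h(I,I)$ at
$p$ gives $S_I=0$.
\end{proof}

\subsection{The gradient flow}

We now prove the main result.

\begin{proof}[Proof of Theorem \ref{main}]
Assume that (2) fails. Take $I$ as in Lemma \ref{double}, and any $K\in\cK$
independent of $I$. Fix $g\in c$ and write $s=s_I$, $t=s_K$, $\Sigma=\Sigma_I$.
By Lemma \ref{zeros} the non-empty set $\Sigma$ is finite, and $ds=0$ on it. So
$M^o=M\setminus\Sigma$ is connected and dense, and we may assume that $s>0$ on
$M^o$. There we put
\[
\g=s^{-2}g,\qquad u=t/s .
\]
The function $u$ is not constant, since $I$ and $K$ are independent.

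In the splitting given by $\g$ the first component of $I$ is $1$. Since $I$ is
parallel and null, $I=(1,0,0)$, and then \eqref{conn} gives $P^{\g}=0$. In the
same splitting $K=(u,du,-\lambda)$ for some function $\lambda$, and
\eqref{conn} shows that
\begin{equation}\label{hess}
\nabla^2u=\lambda\g,\qquad\lambda\text{ is constant},
\end{equation}
the Hessian being that of $\g$. Replacing $K$ by $-K$ if necessary, we have
$\lambda\geq0$.

Consider the vector field
\[
k=\grad_{\g}u=s\grad_gt-t\grad_gs .
\]
The second expression is smooth on $M$ and vanishes on $\Sigma$. So its flow
$\varphi_\tau$ exists for all time and preserves $M^o$. By \eqref{hess} the
flow acts on $(M^o,\g)$ by homotheties. The zeros of $k$ in $M^o$ are
isolated: if $\lambda>0$ then $\nabla k=\lambda\,\mathrm{Id}$ is invertible,
while if $\lambda=0$ then $k$ is parallel and non-zero. Let $G\subset M^o$ be
the dense open set where $k\neq0$.

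Along the flow we have
\[
\frac{d}{d\tau}\,u=|k|^2_{\g},\qquad
\frac{d}{d\tau}\,|k|^2_{\g}=2\lambda|k|^2_{\g}\geq0 ,
\]
and therefore
\begin{equation}\label{growth}
u(\varphi_\tau(x))\geq u(x)+\tau\,|k(x)|^2_{\g}
\qquad(x\in M^o,\ \tau\geq0).
\end{equation}
If $U\supset\Sigma$ is open, then $u$ is bounded on the compact set
$M\setminus U$. So \eqref{growth} has the following consequence.
\begin{itemize}
\item[$(*)$] If $A\subset G$ is compact and $U\supset\Sigma$ is open, then
$\varphi_\tau(A)\subset U$ for all large $\tau$.
\end{itemize}

\emph{The metric $\g$ is flat.} Let $C$ be the Weyl tensor, of type $(1,3)$.
The function $f=|C|_g\,|k|_g^2$ is continuous on $M$ and vanishes on $\Sigma$.
Replacing $g$ by $\Omega^2g$ multiplies its two factors by $\Omega^{-2}$ and
$\Omega^2$, so $f$ depends only on $c$ and $k$. On $M^o$ the flow preserves
both of these, and hence it preserves $f$. For $x\in G$ and $\varepsilon>0$,
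apply $(*)$ with $A=\{x\}$ and $U=\{f<\varepsilon\}$ to get
$f(x)<\varepsilon$. Thus $C=0$ on $G$, and by density on $M$. Since also
$P^{\g}=0$, the metric $\g$ is flat. (For $d=3$ this follows from $P^{\g}=0$
alone.)

\emph{The manifold $M$ is simply connected.} Any loop in $M$ can be deformed
off the finite set $\Sigma$, and then off the isolated zeros of $k$ in $M^o$,
so that it lies in $G$. Apply $(*)$ with $A$ the image of this loop, and $U$ a
disjoint union of coordinate balls about the points of $\Sigma$. The flow
carries the loop into one of the balls, where it is contractible.

Lemma \ref{model} now gives (1).
\end{proof}

\subsection{The second alternative}

Both cases of the theorem occur, as the products constructed in
\cite[Section 3]{GL} show. Let $(N^n,g_N)$ be closed with $\Ric=-(n-1)g_N$, and
give $S^m\times N$ the product metric, where $m,n\geq1$ and $m+n\geq3$. Then
$P=\frac12(g_{\rm rd}-g_N)$. Each coordinate function $x_i$ of
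$S^m\subset\RR^{m+1}$ has $\nabla^2x_i=-x_i\,g_{\rm rd}$, so
$(x_i,dx_i,\frac12x_i)$ is parallel. Thus $\dim\cK\geq m+1\geq2$, although
$S^m\times N$ is not a sphere.

\medskip
\noindent\textbf{Remark:} In these examples the field
$x_1\grad x_2-x_2\grad x_1$ is a rotation, so all its orbits are periodic or
fixed. It is the null tractor supplied by Lemma \ref{double} that excludes
this behaviour in the proof above.

\end{document}
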